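# A short proof of uniqueness and analyticity for repulsive gases below the spectral threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel, Jenssen, Michelen, Pappik, Perkins and Schiller proved that a gas with a repulsive, exponentially decaying pair potential has a unique Gibbs measure and an analytic pressure at all activities below a spectral threshold. We give a short, self-contained proof. One weighted $L^2$ inequality gives existence and uniqueness directly, and gives analyticity through a single induction. The proof also shows that exponential decay is unnecessary: any integrable, radially decreasing bound suffices.

## 1. Introduction

Let $\phi:\mathbb R^d\times\mathbb R^d\to[0,\infty]$ be symmetric and measurable. Put $g=1-e^{-\phi}$ and $H(x_1,\dots,x_k)=\sum_{i<j}\phi(x_i,x_j)$. For a bounded Borel set $\Lambda$ of volume $|\Lambda|>0$, let
$$Z_\Lambda(z)=\sum_{k\ge0}\frac{z^k}{k!}\int_{\Lambda^k}e^{-H},\qquad p_\Lambda(\lambda)=\frac{\log Z_\Lambda(\lambda)}{|\Lambda|}.$$
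The *spectral threshold* $\lambda_{\rm spec}\in(0,\infty]$ is defined by
$$\frac1{\lambda_{\rm spec}}=\sup\Big\{-\iint g(x,y)v(x)v(y)\,dx\,dy\ :\ v\text{ real},\ \|v\|_2=1\Big\}.$$

We prove the main theorem of [1], which is Theorem 1.1 there.

**Theorem 1.** *Suppose that $g(x,y)\le J(x-y)$, where $J(y)=J_0e^{-\alpha|y|}$ and $J_0,\alpha>0$. Let $0\le\lambda<\lambda_{\rm spec}$.*

*(a) There is exactly one infinite-volume Gibbs measure with activity $\lambda$.*

*(b) There is a complex disc centred at $\lambda$ on which all the $Z_\Lambda$ are zero-free and the $p_\Lambda$ extend to uniformly bounded holomorphic functions.*

*Consequently the pressure $p=\lim_n p_{\Lambda_n}$, taken along any sequence for which this pointwise limit exists, is analytic on $[0,\lambda_{\rm spec})$.*

The proviso about the limit is the same as in [1, Theorem 5.1]. It is needed because $\phi$ is not assumed to be translation invariant. For translation-invariant $\phi$, the limit along cubes exists by subadditivity (see (3) below).

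**Previous results.** Let $C_\phi=\sup_x\int g(x,y)\,dy$. The classical range for uniqueness and analyticity, due to Groeneveld, Penrose and Ruelle, is $\lambda<1/(eC_\phi)$; see [2]. Meeron [3] reached $1/C_\phi$. Michelen and Perkins [4, 5] reached $e/C_\phi$, and improved this using a connective constant. Kondratiev, Kuna and Ohlerich [6] proved that the birth–death dynamics has a spectral gap for $\lambda<\lambda_{\rm spec}$.

The only earlier proof of Theorem 1 that I know is in [1, Sections 3–5]. It imports the gap from [6] and proves a propagation estimate for the birth–death semigroup. From these it deduces a form of strong spatial mixing, first for large sets and then, through correlation functions, for small sets. Zero-freeness is proved by a simultaneous induction on four statements, and the cluster expansion covers activities near $0$.

**What is new.**

1. We prove a comparison inequality (Proposition 5) directly from the definition of $\lambda_{\rm spec}$. It replaces the spectral gap theorem, the semigroup, the propagation estimate and the spatial mixing lemmas.
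2. This inequality applies to unbounded, complex observables and depends only on their gradients. The induction therefore needs just one estimate and one ball of fixed radius. It also covers $\lambda=0$.
3. The decay of $\phi$ enters only through the choice of a weight. A different weight gives the following extension, which to my knowledge is new.

**Theorem 2.** *Theorem 1 holds for every bounded, integrable $J$ that is a non-increasing function of $|y|$.*

Beyond elementary analysis, we use only Kolmogorov's extension theorem and Vitali's convergence theorem. We do not revisit the other results of [1], such as those on mixing times.

**Sources of the ideas.** Without the weight, the computation in Lemma 4 is the Bochner argument of [6, 7, 8]; see [9] for a discrete version. Inserting a weight to obtain decay is the method of Combes–Thomas [10] and Helffer–Sjöstrand [11]. The Poisson equation was used to compare Gibbs processes in [12]. Induction on the volume goes back to Dobrushin and Shlosman [13]. The ratio $\Phi$ and the linear interpolation in Section 5 come from [1]. Shao and Shi [14] use a related Lipschitz induction on graphs.

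## 2. Notation

Fix $0\le\lambda<\lambda_{\rm spec}$. All sets and functions are measurable.

**Configurations.** A configuration $X$ is a multiset of points of $\mathbb R^d$, finite except in Section 4. We write $X+y$ and $X-y$ for adding and removing a point, and
$$D_yF(X)=F(X+y)-F(X),\qquad \int F(X)\,dX=\sum_{k\ge0}\frac1{k!}\int F(\{x_1,\dots,x_k\})\,dx_1\cdots dx_k .$$
Call $F$ *tame* if $|F(X)|\le C^{|X|+1}$ for some $C$.

For a bounded function $a:\mathbb R^d\to\mathbb C$ with bounded support, put
$$W_a(X)=e^{-H(X)}\prod_{x\in X}a(x),\qquad Z(a)=\int W_a(X)\,dX,\qquad a_X(y)=a(y)\prod_{x\in X}(1-g(x,y)).$$
We abbreviate $a_{\{x\}}$ to $a_x$. Tame functions are absolutely integrable against $W_a$, which justifies the interchanges of sums, integrals and derivatives below. Call $a$ *admissible* if $0\le a\le\lambda$. In that case $\mathbb E_a$ denotes expectation for the law $W_a(X)\,dX/Z(a)$.

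We have $W_a(X+y)=a_X(y)W_a(X)=a(y)W_{a_y}(X)$. By symmetry of the integrals, this gives the Georgii–Nguyen–Zessin identity
$$\mathbb E_a\sum_{y\in X}U_y(X-y)=\mathbb E_a\int a_X(y)\,U_y(X)\,dy. \tag{1}$$
Expanding the product $\prod(a+b)$ gives
$$\int F(X)W_{a+b}(X)\,dX=\iint F(X+Y)\,W_a(X)\,W_{b_X}(Y)\,dY\,dX. \tag{2}$$
In particular $Z(a+b)=\int W_a(X)Z(b_X)\,dX$. Hence, for $a,b\ge0$,
$$Z(b_X)\le Z(b)\le Z(a+b)\le Z(a)Z(b)\le e^{\int a}Z(b), \tag{3}$$
and, for complex $a,b$,
$$\partial_tZ(b+ta)\big|_{t=0}=\int a(x)Z(b_x)\,dx. \tag{4}$$

**The weight.** We fix a continuous function $w>0$ on $\mathbb R^d$ with two properties.

- **(W1)** Both $1/w$ and $wJ$ belong to $L^2$.
- **(W2)** There is $\sigma\ge0$ with $\gamma:=1-\lambda/\lambda_{\rm spec}-\lambda\sigma>0$ such that, for all $v\in L^2$,
$$\iint J(x-y)\Big|\frac{w(x)}{w(y)}-1\Big|\,|v(x)v(y)|\,dx\,dy\le\sigma\|v\|_2^2 .$$

For Theorem 1, take $w(y)=e^{m|y|}$ with $m\in(0,\alpha)$ small. Then (W1) is clear. Since $2|v(x)v(y)|\le |v(x)|^2+|v(y)|^2$, the inequality in (W2) holds with $\sigma=\int J(y)(e^{m|y|}-1)\,dy$, which tends to $0$ with $m$.

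Below, $\omega$ denotes any translate of $w$ or of $1/w$. Since $J$ is even, $\omega$ also satisfies (W2).

Let $B_R$ be the closed ball of radius $R$ about $0$. Put $A=\int J$ and $\tau_R(y)=\int_{|x|>R}J(x-y)\,dx$. Then $\tau_R\le A$, and $\tau_R\to0$ pointwise as $R\to\infty$. By dominated convergence,
$$\|\tau_R/w\|_2^2\le A\int\tau_R/w^2\longrightarrow0. \tag{5}$$

## 3. The comparison inequality

For admissible $a$, define
$$L_ah(X)=\sum_{y\in X}D_yh(X-y)-\int a_X(y)D_yh(X)\,dy,\qquad \langle U,V\rangle_a=\mathbb E_a\int a_X(y)U_y(X)V_y(X)\,dy,$$
and $\|U\|_a^2=\langle U,\overline U\rangle_a$. The operator $L_a$ is minus the birth–death generator, but we use only this pointwise formula. It preserves tameness. By (1), for tame $G$ and $h$,
$$\mathbb E_a[G\,L_ah]=\langle DG,Dh\rangle_a . \tag{6}$$

**Lemma 3.** *If $f$ is real and tame and $\mathbb E_af=0$, then $f=L_ah$ for some real tame $h$.*

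*Proof.* Let $\beta=\int a$, and choose $M\ge1$ with $|f(X)|\le M^{|X|}$ for $X\neq\emptyset$. Put
$$s_n=M^n\int_0^1(1-t)^{n-1}e^{M\beta t}\,dt,\qquad \psi(X)=s_1+\dots+s_{|X|}.$$
Then $\psi$ is tame. For $|X|=n\ge1$, integration by parts gives
$$L_a\psi(X)\ge ns_n-\beta s_{n+1}=M^n\ge|f(X)|.$$

For $X\ne\emptyset$, put $r(X)=|X|+\int a_X$ and
$$f_0(X)=\frac{f(X)}{r(X)},\qquad Ph(X)=\frac1{r(X)}\Big(\sum_{y\in X}h(X-y)+\int a_X(y)h(X+y)\,dy\Big).$$
Set $f_0(\emptyset)=Ph(\emptyset)=0$. The operator $P$ preserves positivity, and $L_ah=r(h-Ph)$ off $\emptyset$. Thus $|f_0|+P\psi\le\psi$, and iterating gives $\sum_{k\ge0}P^k|f_0|\le\psi$.

So $h=\sum_{k\ge0}P^kf_0$ is tame and satisfies $L_ah=f$ off $\emptyset$. Both sides have mean zero, by (6) with $G=1$, and $\emptyset$ has positive probability. Hence they also agree at $\emptyset$. ∎

**Lemma 4.** *For tame $f$ and $G$, with $f$ real,*
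$$|\operatorname{Cov}_a(f,G)|\le\gamma^{-1}\,\|\omega Df\|_a\,\|\omega^{-1}DG\|_a .$$

*Proof.* Subtract the mean from $f$ and write $f=L_ah$. The definition of $L_a$ gives
$$L_ah(X+x)=D_xh(X)+L_{a_x}[h(\cdot+x)](X),$$
$$L_ah(X)=L_{a_x}h(X)-\int g(x,y)a_X(y)D_yh(X)\,dy .$$
Subtracting,
$$D_xf=D_xh+L_{a_x}D_xh+\int g(x,y)a_X(y)D_yh\,dy. \tag{7}$$

Multiply (7) by $\omega(x)^2a_X(x)D_xh$, apply $\mathbb E_a$ and integrate over $x$. The middle term contributes a nonnegative amount. Indeed, $a_X(x)W_a(X)=a(x)W_{a_x}(X)$, and $\mathbb E_{a_x}[D_xh\,L_{a_x}D_xh]\ge0$ by (6). With $v(y)=\omega(y)a_X(y)D_yh(X)$, we obtain
$$\langle\omega Df,\omega Dh\rangle_a\ge\|\omega Dh\|_a^2+\mathbb E_a\iint g(x,y)\frac{\omega(x)}{\omega(y)}v(x)v(y)\,dx\,dy .$$

By the definition of $\lambda_{\rm spec}$ and (W2), the double integral is at least $-(1/\lambda_{\rm spec}+\sigma)\|v\|_2^2$. Since $a_X\le\lambda$, we have $\mathbb E_a\|v\|_2^2\le\lambda\|\omega Dh\|_a^2$. The right side is therefore at least $\gamma\|\omega Dh\|_a^2$. This norm is finite because $h$ is tame and $a$ has bounded support, so Cauchy–Schwarz gives $\|\omega Dh\|_a\le\gamma^{-1}\|\omega Df\|_a$.

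Finally, (6) gives $\operatorname{Cov}_a(f,G)=\langle\omega Dh,\omega^{-1}DG\rangle_a$. Apply Cauchy–Schwarz once more. ∎

**Proposition 5.** *Let $G$ be tame, and suppose that $\mathbb E_c|D_yG|^2\le\ell(y)^2$ for all $y$ and all admissible $c$. Then, for every admissible $a$ and every $u:\mathbb R^d\to[0,1]$,*
$$|\mathbb E_{(1-u)a}G-\mathbb E_aG|\le K\,\|\omega u\|_2\,\|\ell/\omega\|_2,\qquad K=2\lambda/\gamma .$$

*Proof.* For $0\le t<1$, let $c=(1-tu)a$ and $f(X)=\sum_{y\in X}u(y)/(1-tu(y))$. Then $\partial_tW_c=-fW_c$, so $\partial_t\mathbb E_cG=-\operatorname{Cov}_c(f,G)$. Also $c_X(y)(D_yf)^2\le\lambda u(y)^2/(1-t)$. Lemma 4 gives
$$|\partial_t\mathbb E_cG|\le\frac{\lambda}{\gamma\sqrt{1-t}}\,\|\omega u\|_2\,\|\ell/\omega\|_2 .$$
Since $\mathbb E_cG$ is continuous in $t\in[0,1]$, integrating proves the claim. ∎

## 4. Existence and uniqueness

In this section configurations are locally finite. For bounded $\Lambda$, let
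$$\Gamma_\Lambda F(X)=\mathbb E_{(\lambda1_\Lambda)_Y}\big[F(\cdot+Y)\big],\qquad Y=X\setminus\Lambda .$$
A probability measure $\mu$ is a *Gibbs measure* if $\mu(F)=\mu(\Gamma_\Lambda F)$ for all bounded $\Lambda$ and all bounded $F$. By the monotone class theorem, it suffices to check this for *local* $F$, meaning those that depend only on $X\cap\Delta$ for some bounded $\Delta$.

Let $\mu_R$ be the finite-volume law with activity $\lambda1_{B_R}$. By (2), it satisfies $\mu_R(F)=\mu_R(\Gamma_\Lambda F)$ for $\Lambda\subset B_R$. By (1), every law with admissible activity has intensity at most $\lambda$. Hence so does every Gibbs measure.

*Proof of Theorem 1(a).* Let $|F|\le1$ depend only on $X\cap\Delta$, and let $\Lambda\cup\Delta\subset B_R$. Given $X$, put
$$u(y)=1-\prod_{x\in X\setminus B_R}(1-g(x,y)),\qquad\text{so that}\qquad u(y)^2\le u(y)\le\sum_{x\in X\setminus B_R}J(x-y).$$
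The numbers $\Gamma_\Lambda F(X)$ and $\Gamma_\Lambda F(X\cap B_R)$ are expectations of the same function, under activities that differ by the factor $1-u$. By Proposition 5 with $\omega=1/w$ and $\ell=2\cdot1_\Delta$, they differ by at most $2K\|w1_\Delta\|_2\|u/w\|_2$. So for every $\mu$ of intensity at most $\lambda$, Jensen's inequality gives
$$\int\big|\Gamma_\Lambda F(X)-\Gamma_\Lambda F(X\cap B_R)\big|\,\mu(dX)\le 2K\|w1_\Delta\|_2\Big(\lambda\int\tau_R/w^2\Big)^{1/2}=:\varepsilon_\Delta(R). \tag{8}$$
By (5), $\varepsilon_\Delta(R)\to0$.

Take $\Lambda=B_R$, so that $\Gamma_\Lambda F(X\cap B_R)=\mu_R(F)$. For any Gibbs measure $\mu$, (8) gives $|\mu(F)-\mu_R(F)|\le\varepsilon_\Delta(R)$. Thus $\mu(F)=\lim_R\mu_R(F)$, which proves uniqueness.

The same bound holds with $\mu=\mu_{R'}$ for $R'\ge R$. So the laws of $X\cap\Delta$ under $\mu_R$ converge in total variation. By Kolmogorov's theorem, their limits define a point process $\mu$, again of intensity at most $\lambda$. By (8), $\Gamma_\Lambda F$ is approximated in $L^1$ by bounded local functions, uniformly for $\mu$ and all the $\mu_{R'}$. Hence $\mu_{R'}(F)=\mu_{R'}(\Gamma_\Lambda F)$ passes to the limit, and $\mu$ is a Gibbs measure. ∎

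## 5. Analyticity

A *profile on* a bounded set $Q$ is a function $b:\mathbb R^d\to[0,1]$ that vanishes outside $Q$. For $z\in\mathbb C$, put
$$\Phi(b)=Z(zb)/Z(\lambda b).$$

**Proposition 6.** *There are $\eta,\varepsilon>0$ with the following property. If $|z-\lambda|<\varepsilon$ and $Q$ is a finite union of cubes $k+[0,1)^d$ with $k\in\mathbb Z^d$, then every profile $b$ on $Q$ satisfies*
$$\Phi(b)\ne0\qquad\text{and}\qquad\Big|z\frac{\Phi(b_x)}{\Phi(b)}-\lambda\Big|\le\eta\quad\text{for all }x\in Q. \tag{9}$$

Condition (9) makes $\log\Phi$ Lipschitz. To see this, suppose it holds on $Q$. Let $b^0,b^1$ be profiles on $Q$, and put $b^t=(1-t)b^0+tb^1$. By (4),
$$\frac{\partial_t\Phi(b^t)}{\Phi(b^t)}=\int(b^1-b^0)(x)\,\frac{Z(\lambda b^t_x)}{Z(\lambda b^t)}\Big(z\frac{\Phi(b^t_x)}{\Phi(b^t)}-\lambda\Big)dx .$$
The ratio of partition functions lies in $[0,1]$. Therefore
$$\Phi(b^1)=e^\theta\,\Phi(b^0),\qquad\text{where}\quad\theta=\int_0^1\frac{\partial_t\Phi(b^t)}{\Phi(b^t)}\,dt,\quad|\theta|\le\eta\|b^1-b^0\|_1. \tag{10}$$

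*Proof of Proposition 6.* **Constants.** By (5), we can choose $R\ge\sqrt d$ so large that
$$\kappa:=3\tau_R(0)+3K\|wJ\|_2\|\tau_R/w\|_2\qquad\text{satisfies}\qquad2\lambda\kappa<1 .$$
Next choose $\eta>0$ so small that $q=e^{\eta A}$ satisfies $q\le2$ and $\exp((q^2-1)\lambda|B_R|)\le5/4$. The function
$$\delta(z)=2\sum_{k\ge1}|z^k-\lambda^k|\frac{(2|B_R|)^k}{k!}$$
is continuous and vanishes at $\lambda$. So we can choose $\varepsilon>0$ such that, for $|z-\lambda|<\varepsilon$,
$$\delta(z)\le\tfrac14,\qquad|z-\lambda|+2|z|\big(\kappa\eta+2\delta(z)\big)\le\eta. \tag{11}$$

**Induction.** We induct on the number of cubes in $Q$. For $Q=\emptyset$ we need only $\Phi(0)=1$. Otherwise, fix $x\in Q$ and a profile $b$ on $Q$. Put $B=x+B_R$ and $c=b1_{B^c}$.

The ball $B$ contains the cube of $x$. So $c$ and all the $c_X$ are profiles on a union of fewer cubes, where (9) and (10) hold by induction. Define
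$$G(X)=\Phi(c_{X\cap B})/\Phi(c),\qquad N=|X\cap B| .$$
We estimate two averages of $G$, and then show that they approximate $\Phi(b)/\Phi(c)$ and $\Phi(b_x)/\Phi(c)$.

**Step 1: the averages.** Adding a point $y$ to $X$ changes $c_{X\cap B}$ by at most $\tau_R(y-x)\le A$ in $L^1$. By (10), it multiplies $G$ by $e^\theta$ with $|\theta|\le\eta\tau_R(y-x)$. Since $G(\emptyset)=1$ and $|e^\theta-1|\le e^{|\theta|}-1\le|\theta|e^{|\theta|}$, we get
$$|G|\le q^N,\qquad|G-1|\le q^N-1,\qquad|D_yG|\le2\eta\,\tau_R(y-x)\,q^N .$$
For every admissible $a$, (3) gives
$$\mathbb E_aq^{2N}=Z\big(a+(q^2-1)a1_B\big)/Z(a)\le5/4.$$
Hence $\mathbb E_a|D_yG|^2\le\ell(y)^2$ with $\ell(y)=3\eta\tau_R(y-x)$, and
$$|\mathbb E_{\lambda b}G-1|\le\tfrac14. \tag{12}$$
Proposition 5, with $u=g(x,\cdot)$ and $\omega=w(\cdot-x)$, now yields
$$\big|\mathbb E_{\lambda b_x}G(\cdot+x)-\mathbb E_{\lambda b}G\big|\le\ell(x)+\big|\mathbb E_{\lambda b_x}G-\mathbb E_{\lambda b}G\big|\le\kappa\eta. \tag{13}$$

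**Step 2: the approximation.** Apply (2) to $zb=zb1_B+zc$, and write $Z(zc_X)=Z(\lambda c_X)\Phi(c_X)$. This gives
$$\frac{\Phi(b)}{\Phi(c)}=\int z^{|X|}\,\Big[W_{b1_B}(X)\frac{Z(\lambda c_X)}{Z(\lambda b)}\Big]\,G(X)\,dX .$$
With $\lambda^{|X|}$ in place of $z^{|X|}$, the integral equals $\mathbb E_{\lambda b}G$, again by (2). The bracket lies in $[0,1]$ and vanishes unless $X\subset B$. Also $|G(X)|\le2^{|X|}$. So the replacement changes the integral by at most $\delta(z)$.

The same computation applies to $b_x=b_x1_B+c_x$. Here $G(X+x)$ takes the place of $G(X)$, and $|G(X+x)|\le2^{|X|+1}$. Thus
$$\Big|\frac{\Phi(b)}{\Phi(c)}-\mathbb E_{\lambda b}G\Big|\le\delta(z),\qquad\Big|\frac{\Phi(b_x)}{\Phi(c)}-\mathbb E_{\lambda b_x}G(\cdot+x)\Big|\le\delta(z). \tag{14}$$

By (11), (12) and (14), $|\Phi(b)/\Phi(c)|\ge\frac12$, so $\Phi(b)\neq0$. Then (13) and (14) give
$$|\Phi(b_x)/\Phi(b)-1|\le2\big(\kappa\eta+2\delta(z)\big).$$
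Now (9) follows from (11). ∎

*Proof of Theorem 1(b) and of analyticity.* Apply (10) with $b^0=0$ and $b^1=1_\Lambda$. On the disc $|z-\lambda|<\varepsilon$, we get
$$Z_\Lambda(z)=e^{\theta(z)}Z_\Lambda(\lambda),\qquad|\theta(z)|\le\eta|\Lambda|.$$
The integral formula in (10) shows that $\theta$ is holomorphic, and real for real $z$. Also $0\le p_\Lambda(\lambda)\le\lambda$ by (3). So $p_\Lambda(\lambda)+\theta(z)/|\Lambda|$ is a holomorphic extension of $p_\Lambda$, bounded by $\lambda+\eta$.

If $p_{\Lambda_n}\to p$ pointwise on $[0,\lambda_{\rm spec})$, then by Vitali's theorem these extensions converge on the disc to a holomorphic function. Hence $p$ is analytic at $\lambda$. This completes the proof of Theorem 1. ∎

## 6. Slowly decaying potentials

*Proof of Theorem 2.* Sections 3–5 used only that $J$ is even and integrable and that a weight satisfying (W1) and (W2) exists. We construct such a weight.

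We may assume $A>0$. Let $\nu=J/A$, and for $m>0$ put
$$\rho=\sum_{n\ge0}(1+m)^{-n}\,\nu^{*n}*e^{-m|\cdot|},\qquad w=\rho^{-1/2}.$$
The function $\rho$ is positive, continuous and integrable. It satisfies
$$\nu*\rho\le(1+m)\rho,\qquad\rho(y)\ge e^{-m|x-y|}\rho(x). \tag{15}$$

*(W1).* We have $1/w\in L^2$ because $\rho\in L^1$. For $|x|\ge1$, the set $\{y:|y|\le|x|,\ |x-y|\le1\}$ contains a ball of radius $\frac12$, and $J(y)\ge J(x)$ on it. The term $n=1$ therefore shows that $J(x)\le C\rho(x)$, with $C$ independent of $x$. For $|x|<1$ the same follows from the term $n=0$, since $J$ is bounded. Hence $\int w^2J^2\le CA$.

*(W2).* By (15) and the identity $|t-1|=(t-1)+2(1-t)_+$,
$$\int\nu(x-y)\Big|\frac{\rho(y)}{\rho(x)}-1\Big|\,dy\le m+2\int\nu(y)(1-e^{-m|y|})\,dy=:\xi_m .$$
Since $(\sqrt t-1)^2\le|t-1|$, Cauchy–Schwarz bounds the double integral in (W2) by
$$\Big(\iint J(x-y)\Big|\frac{\rho(y)}{\rho(x)}-1\Big|\,|v(x)|^2\Big)^{1/2}\Big(\iint J(x-y)|v(y)|^2\Big)^{1/2}\le A\sqrt{\xi_m}\,\|v\|_2^2 .$$
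As $\xi_m\to0$ when $m\to0$, (W2) holds for small $m$. ∎

Theorem 2 covers the potentials $\phi(x,y)=|x-y|^{-s}$ for all $s>d$, which is exactly the range in which $C_\phi<\infty$. It also covers $g(x,y)=(1+|x-y|^2)^{-s/2}$ for $s>d$. This kernel is a mixture of Gaussians, hence positive definite, so $\lambda_{\rm spec}=\infty$. The corresponding gas has a power-law interaction, and has a unique Gibbs measure and an analytic pressure at every activity.

## References

1. A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller. *Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps.* arXiv:2606.28009 (2026).
2. D. Ruelle. *Statistical Mechanics: Rigorous Results.* Benjamin, 1969.
3. E. Meeron. *Bounds, successive approximations, and thermodynamic limits for distribution functions, and the question of phase transitions for classical systems with non-negative interactions.* Phys. Rev. Lett. 25 (1970).
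4. M. Michelen, W. Perkins. *Analyticity for classical gasses via recursion.* Comm. Math. Phys. 399 (2023).
5. M. Michelen, W. Perkins. *Potential-weighted connective constants and uniqueness of Gibbs measures.* Comm. Math. Phys. 406 (2025).
6. Y. Kondratiev, T. Kuna, N. Ohlerich. *Spectral gap for Glauber type dynamics for a special class of potentials.* Electron. J. Probab. 18 (2013).
7. Y. Kondratiev, E. Lytvynov. *Glauber dynamics of continuous particle systems.* Ann. Inst. H. Poincaré Probab. Statist. 41 (2005).
8. A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta. *Spectral gap estimates for interacting particle systems via a Bochner-type identity.* J. Funct. Anal. 232 (2006).
9. A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller. *A simple proof of rapid mixing on random regular graphs beyond uniqueness.* arXiv:2606.27545 (2026).
10. J.-M. Combes, L. Thomas. *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators.* Comm. Math. Phys. 34 (1973).
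11. B. Helffer, J. Sjöstrand. *On the correlation for Kac-like models in the convex case.* J. Stat. Phys. 74 (1994).
12. D. Schuhmacher, K. Stucki. *Gibbs point process approximation: total variation bounds using Stein's method.* Ann. Probab. 42 (2014).
13. R. L. Dobrushin, S. B. Shlosman. *Completely analytical interactions: constructive description.* J. Stat. Phys. 46 (1987).
14. S. Shao, K. Shi. *Coupling independence implies zero-freeness.* arXiv:2610.12456 (2026).
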